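\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Discrete Time Systems with a Stop Operator:\\ A Short Proof of the Classification of Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold, Begun, Gurevich, Kwame, Lamba and Rachinskii classified the dynamics of a scalar linear recurrence in feedback with the {\em stop} operator. We give a short, self-contained proof of their classification, using the increment of the input as a coordinate. The proof also shows that two of the original assertions fail on exceptional parameter curves, and it determines what happens there.
\end{abstract}

\section{Introduction}

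The {\em stop} operator copies the increments of its input as long as its output stays within a fixed interval, and saturates otherwise. It originates in Prandtl's work on plasticity \cite{prandtl} and is one of the basic objects of the theory of hysteresis \cite{KP,BS}.

Motivated by macroeconomic models with sticky expectations, Arnold et al.\ \cite{six} placed this operator in a feedback loop with a linear recurrence. They obtained a piecewise linear map of a strip with two parameters, $\lambda$ and $\beta$, and divided the parameter plane into seven regions according to the long time behavior. Their proof follows trajectories through the strip, region by region. Later work has addressed chaos in one of these regions \cite{saw}, global stability of related economic models \cite{KLR}, and a discontinuous variant of the map \cite{itm}. We know of no other proof of the classification itself.

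The proof given here starts from one observation: at every step, the increment of the input is multiplied by a number between $\lambda$ and $\beta$. This settles the region $|\beta|<1$ at once. With the increment as a coordinate, convergence in all three regions with $\beta\le-1$ follows from three linear formulas on the boundary of the strip. In the region of complex dynamics, the return map is obtained from a single affine expression.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:discussion}, we compare them and their proofs with \cite{six} and indicate which ideas are borrowed. The proofs, given in Section~\ref{sec:proofs}, use no results from the literature.

\section{Main results}\label{sec:main}

Let $\Phi(\tau)=\max\{-1,\min\{1,\tau\}\}$. For $|\lambda|<1$ and $a\in\mathbb R$, consider the system
\begin{equation}\label{sys}
x_{n+1}=\lambda x_n+as_n,\qquad s_{n+1}=\Phi(s_n+x_{n+1}-x_n)
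\end{equation}
in the strip $L=\{(x,s):|s|\le1\}$, and put $\beta=\lambda+a$. The equilibria fill the segment $EF$, where
\[
E=\Big(\frac a{1-\lambda},1\Big),\qquad F=-E .
\]
For $\beta\le-1$, we also use the $2$-periodic orbit
\[
\mathcal O=\{Q,-Q\},\qquad Q=\Big(-\frac a{1+\lambda},1\Big).
\]

Stability means Lyapunov stability, and period means least period. A {\em non-equilibrium} trajectory is one that starts outside $EF$. As in \cite{six}, an equilibrium is {\em semi-stable} if it is a boundary point of two open sets $U_1,U_2\subset\{|s|<1\}$ with the following properties. Trajectories starting in $U_1$ close enough to the equilibrium stay in any prescribed neighborhood of it, whereas some fixed neighborhood is left by every trajectory starting in $U_2$.

Put $\sigma_0=0$ and $\sigma_k=1+\beta+\dots+\beta^{k-1}$. Within the region $-1<\lambda<0$, $\beta>1$, define for $k\ge1$
\[
\Omega_k=\{(\lambda,\beta):\ \sigma_k\le-1/\lambda<\beta^k\},\qquad
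\Gamma_k=\{(\lambda,\beta)\in\Omega_k:\ \sigma_k=-1/\lambda\}.
\]

\begin{theorem}\label{th1}
Let $|\lambda|<1$.
\begin{enumerate}[label=\rm(\alph*)]
\item For $\lambda\ge0$, $\beta\ge1$, every equilibrium is unstable, and $E$, $F$ are semi-stable. Every non-equilibrium trajectory tends to $E$ or $F$.

\item For $|\beta|<1$, every equilibrium is stable and every trajectory tends to an equilibrium.

\item For $\lambda\ge0$, $\beta<-1$, every equilibrium is unstable, and $E$, $F$ are semi-stable if and only if $\lambda>0$. The orbit $\mathcal O$ is asymptotically stable. Every non-equilibrium trajectory tends to $E$, $F$ or $\mathcal O$.

\item For $\lambda<0$, $\beta<-1$, every equilibrium is unstable. The orbit $\mathcal O$ is asymptotically stable and attracts every non-equilibrium trajectory.

\item For $\lambda<0$, $\beta>1$, every equilibrium is unstable, and every sufficiently large integer is the period of some orbit. At most one periodic orbit is asymptotically stable. Off the curves $\Gamma_k$, at most one periodic orbit is stable.

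\item For $\lambda<0$, $\beta=1$, every equilibrium is unstable. Every trajectory lands on $E$ or $F$, or tends to the segment $EF$.

\item For $\beta=-1$, the parallelogram
\[
\Sigma=\{(x,s):\ |s|\le1,\ |\lambda s+(1-\lambda)x|\le1\}
\]
with vertices $E$, $F$, $\pm Q=\pm(1,1)$ consists of the diagonal $EF$ and of $2$-periodic orbits. All these equilibria and orbits are stable. Every non-equilibrium trajectory tends to $E$, to $F$, or to a $2$-periodic orbit in $\Sigma$.
\end{enumerate}
\end{theorem}

The stable orbits in case (e) are described by the second theorem.

\begin{theorem}\label{th2}
Let $-1<\lambda<0$ and $\beta>1$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $(\lambda,\beta)\in\Omega_k\setminus\Gamma_k$, there is exactly one stable periodic orbit. It has period $2k+2$ and is asymptotically stable.
\item If $(\lambda,\beta)\in\Gamma_k$, there is a continuum of stable periodic orbits. All of them have period $2k+2$, and none is asymptotically stable.
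\item If $(\lambda,\beta)$ lies in no $\Omega_k$, every periodic orbit is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}
The sets $\Omega_k$ are disjoint because $\beta^k<\sigma_{k+1}$. The set $\Gamma_1$ is empty. For $k\ge2$, the curve $\Gamma_k$ contains the point $\beta=2$, $\lambda=-1/(2^k-1)$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Theorems \ref{th1} and \ref{th2} are Theorems 1 and 2 of \cite{six}, with three corrections. All comparisons refer to the arXiv text of that paper.

First, case (c) of \cite{six} asserts semi-stability of $E$ and $F$ also for $\lambda=0$. We show in Section~\ref{sec:cd} that, for this value, every non-equilibrium trajectory starting in $\{|s|<1\}$ tends to $\mathcal O$. Hence no set $U_1$ exists.

Second, \cite{six} asserts uniqueness of the stable periodic orbit also on the curves $\Gamma_k$, contrary to Theorem~\ref{th2}(ii). For example, take $\lambda=-1/3$, $a=7/3$, which gives a point of $\Gamma_2$. For $-29/12\le x\le-9/4$, three steps of \eqref{sys} are
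\[
(x,-1)\mapsto\Big(-\frac{x+7}3,-\frac{4x+10}3\Big)\mapsto(-3x-7,1)\mapsto\Big(x+\frac{14}3,1\Big).
\]
By symmetry, three more steps lead back to $(x,-1)$, so a whole segment consists of $6$-periodic points. For abstract saw maps, the possibility of such neutral families is noted in \cite{saw}.

Third, the formula for $\Sigma$ in \cite{six} agrees with ours for $\lambda>0$, but is undefined for $\lambda=0$ and gives the empty set for $\lambda<0$. The description of $\Sigma$ by its vertices is correct for all $\lambda$.

We turn to the proofs. Lemma~\ref{l:mult} below rests on the well-known inequality $(\Delta s)^2\le\Delta s\,\Delta x$ for the stop operator, which is used in \cite{KLR} to construct Lyapunov functions. Here it replaces the four subcases into which \cite{six} divides case (b). The auxiliary parallelogram on which much of that proof is built is not needed. Cases (c), (d) and (g), treated separately in \cite{six}, share one convergence argument. Its invariant boundary segment is a variant of the one used there for case (c).

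In case (e), we keep three ideas of \cite{six}: the first-hitting map, the covering argument for periodic orbits, and the invariant interval next to a peak. The simplification comes from the new coordinate and from selecting the relevant peak by its slope rather than by its fixed points. One bound then locates all periodic orbits, whether or not a stable one exists.

\section{Proofs}\label{sec:proofs}

Let $f$ be the map \eqref{sys}. We replace $x$ by the increment
\[
d=as-(1-\lambda)x,\qquad\text{so that}\quad d_n=x_{n+1}-x_n,
\]
and write $[s,d]$ for a point in these linear coordinates. Subtracting consecutive equations for $x_n$, we find that $f[s,d]=[s',d']$, where
\begin{equation}\label{map}
s'=\Phi(s+d),\qquad d'=\lambda d+a(s'-s).
\end{equation}
The equilibria are the points $[s,0]$, with $E=[1,0]$ and $F=[-1,0]$. The map $f$ is continuous and odd, so each statement below has a mirror image, which we use without comment.

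Call a step {\em free} if $|s+d|\le1$, and {\em clipped} otherwise. By \eqref{map},
\begin{align}
f[s,d]&=[s+d,\ \beta d] &&\text{if } |s+d|\le1,\label{free}\\
f[s,d]&=[1,\ \lambda d+a(1-s)] &&\text{if } s+d\ge1,\label{clip}\\
f[1,d]&=[1,\ \lambda d] &&\text{if } d\ge0.\label{wall}
\end{align}

\begin{lemma}\label{l:mult}
At every step there is a $\theta\in[0,1]$ such that
\[
s'-s=\theta d,\qquad d'=\big((1-\theta)\lambda+\theta\beta\big)d .
\]
\end{lemma}
\begin{proof}
The point $\Phi(s+d)$ lies between $s$ and $s+d$. Substitute $s'-s=\theta d$ into \eqref{map}.
\end{proof}

\begin{lemma}\label{l:hit}
If $\beta\ge1$ or $\beta<-1$, every non-equilibrium trajectory reaches the boundary of $L$, and all equilibria with $|s|<1$ are unstable. If $\beta\ge1$, a trajectory with $d_0>0$ reaches the line $s=1$, and $E$, $F$ are unstable too.
\end{lemma}
\begin{proof}
While the steps are free, $d_n=\beta^nd_0$ and $s_n=s_0+\sigma_nd_0$. Since $\sigma_n$ is unbounded, some step is clipped. For $\beta\ge1$ and $d_0>0$, the first such step ends on $s=1$. Instability follows by starting at $[s,\varepsilon]$ with small $\varepsilon>0$.
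\end{proof}

\subsection{Case (a)}

Let $d_0>0$. By Lemma~\ref{l:mult}, $d_n\ge0$ and $s_n$ is nondecreasing. By Lemma~\ref{l:hit} and \eqref{wall}, the trajectory tends to $E$. Summing the inequalities $d_{n+1}\le d_n+a(s_{n+1}-s_n)$, where $a>0$, gives
\[
s_0\le s_n\le1,\qquad 0\le d_n\le d_0+a(1-s_0).
\]
Trajectories with $d_0<0$ tend to $F$. Hence $E$ is semi-stable, with $U_1=\{|s|<1,\ d>0\}$ and $U_2=-U_1$. Instability of the equilibria is part of Lemma~\ref{l:hit}.

\subsection{Case (b)}

Put $q=\max\{|\lambda|,|\beta|\}<1$. Lemma~\ref{l:mult} gives $|s_{n+1}-s_n|\le|d_n|\le q^n|d_0|$. Hence $d_n\to0$, the sequence $s_n$ converges, and $|s_n-s_0|\le|d_0|/(1-q)$. This proves both convergence and stability.

\subsection{Cases (c) and (d)}\label{sec:cd}

Assume at first only that $\beta\le-1$, so that $a<0$. Every boundary point of $L$ has the form $\pm P(r)$, where $P(r)=[-1,r]$. Put
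\[
D=-\frac{2a}{1+\lambda},\qquad \mu=\lambda\beta-a .
\]
Then $Q=-P(D)$ and
\begin{equation}\label{Dmu}
D-2=-\frac{2(1+\beta)}{1+\lambda}\ge0,\qquad 2\mu-2=(1-\lambda^2)(D-2).
\end{equation}
The motion of boundary points is given by
\begin{align}
f(P(r))&=P(\lambda r) &&\text{if } r\le0,\label{r1}\\
f^2(P(r))&=P(\mu r) &&\text{if } 0\le r\le2,\label{r2}\\
f(P(r))&=-P(-2a-\lambda r)=-P\big(D-\lambda(r-D)\big) &&\text{if } r\ge2.\label{r3}
\end{align}
Here \eqref{r1} and \eqref{r3} are instances of \eqref{wall} and \eqref{clip}. In \eqref{r2}, a free step leads to $[r-1,\beta r]$. At this point $s+d\le-1$, so the next point is $[-1,\lambda\beta r-ar]$.

\begin{lemma}\label{l:alt}
Let $\beta\le-1$. For a non-equilibrium trajectory that meets the boundary of $L$, at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item it tends to $\mathcal O$;
\item it contains a point $\pm P(r)$ with $0<r\le2$;
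\item $\lambda\ge0$, it contains a point $\pm P(r)$ with $r\le0$, and it tends to $E$ or $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (ii) fails. Then the trajectory stays on the boundary and obeys \eqref{r1} and \eqref{r3}. If $\lambda\ge0$ and a value $r\le0$ occurs, \eqref{r1} gives (iii). If $\lambda<0$, then $r$ never vanishes by Lemma~\ref{l:mult}, and both formulas produce positive values of $r$. So, unless (iii) holds, $r>2$ from some moment on, and \eqref{r3} gives $r\to D$.
\end{proof}

Now let $\beta<-1$, so that $2<2\mu\le D$ by \eqref{Dmu}. Formula \eqref{r3} maps the segment $|r-D|\le D-2$ into itself and contracts it to $D$. Formula \eqref{r2}, applied repeatedly, carries every $r\in(0,2)$ into $[2,2\mu)$, which lies in this segment. Thus
\begin{equation}\label{basin}
\text{the trajectory of $\pm P(r)$ tends to $\mathcal O$ whenever $0<r\le2$.}
\end{equation}
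Together with Lemmas \ref{l:hit} and \ref{l:alt}, this proves the convergence statements and the instability of all equilibria, including $\pm P(0)$. Since $D>2$, the steps from $\pm Q$ are clipped. Hence $f$ maps a neighborhood of $\mathcal O$ into the boundary, where \eqref{r3} is a contraction. So $\mathcal O$ is asymptotically stable.

It remains to decide semi-stability in case (c). Let $\lambda>0$. On the open set $W=\{|s|<1,\ s+d>1\}$ we have $f[s,d]=[1,\ell]$, where $\ell=\lambda d+a(1-s)$. Near $E$, the set $W$ is an angle with sides $s=1$ and $s+d=1$, on which $\ell=\lambda d>0$ and $\ell=\beta d<0$, respectively. Therefore $E$ is a boundary point of both
\[
U_1=W\cap\{\ell>0\}\qquad\text{and}\qquad U_2=W\cap\{-2<\ell<0\}.
\]
These sets have the required properties by \eqref{wall} and \eqref{basin}.

Finally, let $\lambda=0$. If $s_{n+1}\ne s_n$, then $d_{n+1}=a(s_{n+1}-s_n)$ points from $s_{n+1}$ back towards $s_n$, so $s_{n+2}\ne s_{n+1}$. Thus, if $|s_0|<1$ and $d_0\ne0$, the coordinate $s$ changes at every step. This excludes alternative (iii), and the trajectory tends to $\mathcal O$. Such initial points are dense in $L$, so no set $U_1$ exists.

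\subsection{Case (e)}\label{sec:e}

Put $\kappa=-\lambda\in(0,1)$, so that $a=\beta+\kappa$. The equilibria are unstable by Lemma~\ref{l:hit}.

A trajectory with $d_0>0$ eventually has $d\le0$, by Lemma~\ref{l:hit} and \eqref{wall}. We call its motion up to the first such moment a {\em passage}, and use the same word for the mirror image. Free steps preserve the sign of $d$, so the last step of the passage is clipped and ends on $s=1$. Thus, for $r>0$, the passage from $P(r)=[-1,r]$ ends after $N(r)$ steps at a point $-P(T(r))$ with $T(r)\ge0$.

For $k\ge1$, put
\[
m_k=(1+\kappa)\sigma_k-1,\qquad z_k=\frac{2a}{m_k},\qquad \rho_k=\frac2{\sigma_k},
\]
and let $\rho_0=\infty$.

\begin{lemma}\label{l:T}
We have $z_1>\rho_1>z_2>\rho_2>\cdots\to0$, and
\begin{align*}
T(r)&=m_kr-2a, & N(r)&=k &&\text{if } z_k\le r\le\rho_{k-1},\\
T(r)&=\kappa(2a-m_kr), & N(r)&=k+1 &&\text{if } \rho_k\le r<z_k.
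\end{align*}
In particular, $T$ is continuous, vanishes exactly at the points $z_k$, and has peaks
\begin{equation}\label{peaks}
h_k:=T(\rho_k)=\kappa\beta^k\rho_k=2\kappa(\beta-1)+\kappa\rho_k,
\end{equation}
which decrease to $h_\infty=2\kappa(\beta-1)>0$.
\end{lemma}
\begin{proof}
For $\rho_k\le r\le\rho_{k-1}$, the first $k-1$ steps are free and lead to $[-1+\sigma_{k-1}r,\ \beta^{k-1}r]$. At this point $s+d=-1+\sigma_kr\ge1$. By \eqref{clip}, $s_k=1$ and
\[
d_k=-\kappa\beta^{k-1}r+a(2-\sigma_{k-1}r)=2a-m_kr .
\]
At $r=\rho_k$ the $k$th step is free, so $d_k=\beta^k\rho_k>0$. At $r=\rho_{k-1}$, $k\ge2$, we have $s_{k-1}=1$, so $d_k<0$ by \eqref{wall}. Hence $\rho_k<z_k<\rho_{k-1}$. If $d_k\le0$, the passage is over. Otherwise it ends one step later, with $d_{k+1}=-\kappa d_k$. The last equality in \eqref{peaks} follows from $\beta^k=(\beta-1)\sigma_k+1$.
\end{proof}

Choose $K\ge2$ with $\rho_{K-1}\le h_\infty$, and put $J_k=[z_k,\rho_{k-1}]$. For all $j,k\ge K$,
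\[
T(J_j)=[0,h_{j-1}]\supset[0,h_\infty]\supset J_k .
\]
Therefore some subsegment of $J_j$ is mapped by $T$ onto $J_k$, and by $T^2$ over itself. It contains a fixed point $r$ of $T^2$. The point $P(r)$ returns to itself after $j$ steps with $d>0$ followed by $k$ steps with $d<0$, so its period is exactly $j+k$. Thus all periods $n\ge2K$ occur.

The other statements of case (e) follow from Theorem~\ref{th2}, for which we need one more lemma.

\begin{lemma}\label{l:red}
Every non-equilibrium periodic orbit of $f$ contains a point $P(r)$, where $r>0$ is periodic for $T$. The orbit is stable (asymptotically stable) if and only if the cycle of $r$ under $T$ is.
\end{lemma}
\begin{proof}
On such an orbit $d\ne0$, so the orbit consists of passages in alternating directions. Hence it contains a point $P(r)$ with $r>0$, its period $n$ is the total length of an even number $2j$ of passages, and $T^{2j}(r)=r$. The function $N$ is locally constant away from the zeros of $T$. Therefore $f^n(P(y))=P(T^{2j}(y))$ for $y$ near $r$. The $n$th step is clipped, which is an open condition, so $f^n$ maps a whole neighborhood of $P(r)$ in $L$ into the line $s=-1$. The claim follows by continuity of $f$ and $T$.
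\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

Define $k\ge1$ by
\[
\sigma_k\le1/\kappa<\sigma_{k+1}.
\]
Among the sets $\Omega_j$, only $\Omega_k$ can contain $(\lambda,\beta)$. By \eqref{peaks}, it does so exactly when $h_k>\rho_k$. The identity
\[
\kappa m_j-1=(1+\kappa)(\kappa\sigma_j-1)
\]
shows that $\kappa m_k\le1<\kappa m_{k+1}$, with equality exactly when $\sigma_k=1/\kappa$. On $(0,\rho_k)$, all slopes of $T$ have modulus at least $\kappa m_{k+1}$. Hence {\em every cycle contained in $(0,\rho_k)$ is unstable.}

Next, {\em every cycle lies in $(0,h_k]$.} Indeed, $T(r)<r$ for $r\ge z_k$. It suffices to check this at the corners of the graph, since the last slope is $m_1=\kappa<1$. At the corners, $T(z_j)=0$, and $h_j/\rho_j=\kappa\beta^j<\kappa\sigma_k\le1$ for $1\le j<k$. The largest point of a cycle is $T(r)$ for some $r\le T(r)$. So $r<z_k$, and $T(r)\le h_k$ because the peaks decrease.

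Suppose that $h_k\le\rho_k$. Then every cycle lies in $(0,\rho_k)$, except for the fixed point $\rho_k$ when $h_k=\rho_k$. This fixed point is unstable, because the slope to its left is $m_{k+1}>1$. Lemma~\ref{l:red} gives (iii).

Suppose that $h_k>\rho_k$, and put $I=[\rho_k,h_k]$. The decreasing branch of $T$ starting at $\rho_k$ is given by the affine map
\[
r\mapsto h_k-\kappa m_k(r-\rho_k),
\]
which sends $I$ into itself because $\kappa m_k\le1$. In particular, this map is positive on $I$, so $I\subset[\rho_k,z_k)$. Thus it coincides with $T$ on $I$, and $N=k+1$ there. A cycle not contained in $I$ lies in $(0,\rho_k)$ and is unstable.

If $\kappa m_k<1$, the only cycle in $I$ is an attracting fixed point, which is interior to $I$. It gives one orbit of $f$, consisting of two passages of $k+1$ steps. If $\kappa m_k=1$, then $T$ is the reflection of $I$. In this case every $P(r)$ with $r\in I$ has period $2k+2$. The interior points of $I$ are stable, and no point of $I$ is asymptotically stable. Lemma~\ref{l:red} gives (i) and (ii). \qed

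\subsection{Case (f)}

The equilibria are unstable by Lemma~\ref{l:hit}. As in Section~\ref{sec:e}, Lemma~\ref{l:hit} and \eqref{wall} show that every passage is finite. So a non-equilibrium trajectory either lands on $E$ or $F$ at the end of a passage, or $d_n$ changes sign infinitely often. By Lemma~\ref{l:mult}, $|d_{n+1}|\le|d_n|$ at every step, and $|d_{n+1}|\le|\lambda||d_n|$ at every change of sign. Hence $d_n\to0$, that is, the trajectory tends to $EF$.

\subsection{Case (g)}

Here $a=-1-\lambda$. Put $t=s+d=-\lambda s-(1-\lambda)x$. In the coordinates $s,t$, the map \eqref{map} reads
\[
s'=\Phi(t),\qquad t'=s+\lambda\big(t-\Phi(t)\big).
\]
The set $\Sigma$ is the square $|s|,|t|\le1$, on which $f$ interchanges $s$ and $t$. So $\Sigma$ consists of the diagonal $EF$ and of $2$-periodic orbits.

Both $\Phi(t)$ and $t-\Phi(t)$ are nondecreasing. Writing $\Delta$ for differences between two points, we obtain
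\[
|\Delta s'|+|\Delta t'|\le|\Delta s|+|\Delta\Phi(t)|+|\Delta(t-\Phi(t))|=|\Delta s|+|\Delta t| .
\]
Thus $f$ does not increase this distance, and every orbit is stable.

A point outside $\Sigma$ is mapped to the boundary of $L$, so Lemma~\ref{l:alt} applies to its trajectory. The orbit $\mathcal O$ in alternative (i) lies in $\Sigma$, and the points in alternative (ii) are $2$-periodic points of $\Sigma$. In alternative (iii), the limit is $E$ or $F$. Theorem~\ref{th1} is proved. \qed

\begin{thebibliography}{9}

\bibitem{six}
M.~Arnold, N.~Begun, P.~Gurevich, E.~Kwame, H.~Lamba, and D.~Rachinskii.
Dynamics of discrete time systems with a hysteresis stop operator.
{\em SIAM J. Appl. Dyn. Syst.}, 16(1):91--119, 2017. arXiv:1605.00584.

\bibitem{saw}
N.~Begun, P.~Kravetc, and D.~Rachinskii.
Chaos in saw map. arXiv:1709.01962, 2017.

\bibitem{BS}
M.~Brokate and J.~Sprekels.
{\em Hysteresis and Phase Transitions}. Springer, 1996.

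\bibitem{KP}
M.~A. Krasnosel'skii and A.~V. Pokrovskii.
{\em Systems with Hysteresis}. Springer, 1989.

\bibitem{KLR}
P.~Krej\v{c}\'{\i}, H.~Lamba, and D.~Rachinskii.
Global stability of a piecewise linear macroeconomic model with a continuum of equilibrium states and sticky expectation. arXiv:1711.07563, 2017.

\bibitem{itm}
S.~Kryzhevich, V.~Avrutin, N.~Begun, D.~Rachinskii, and K.~Tajbakhsh.
Dynamics of systems with a discontinuous hysteresis operator and interval translation maps. arXiv:2104.11825, 2021.

\bibitem{prandtl}
L.~Prandtl.
Ein Gedankenmodell zur kinetischen Theorie der festen K\"orper.
{\em Z. Angew. Math. Mech.}, 8:85--106, 1928.

\end{thebibliography}
\end{document}
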